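\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\ff}{\mathfrak f}

\begin{document}
\title{Duplication of theta functions and series for $1/\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of the theorem of Berkovich, Chan and
Schlosser which expresses Ramanujan's series for $1/\pi$ in the classical base
through a Wronskian of theta functions. Beyond elementary analysis, the proof
assumes only Poisson's summation formula for the Gaussian. We then prove their
principal application, Ramanujan's series with coefficients $1103+26390k$,
by hand. The constants come from the value of one quartic polynomial at
$2-i\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

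For $q=e^{\pi i\tau}$ with $\operatorname{Im}\tau>0$, Jacobi's theta functions are
$$\vartheta_2(q)=\sum_{n\in\mathbf Z}q^{(n+1/2)^2},\qquad
\vartheta_3(q)=\sum_{n\in\mathbf Z}q^{n^2},\qquad
\vartheta_4(q)=\sum_{n\in\mathbf Z}(-1)^nq^{n^2}.$$
Write $\alpha_N$ for the value of $\vartheta_2^4/\vartheta_3^4$ at
$q=e^{-\pi\sqrt N}$, and $(s)_k=s(s+1)\cdots(s+k-1)$.

In 1914, S.~Ramanujan \cite{Ram} recorded seventeen series for $1/\pi$. The
theory behind them was worked out by J.M.~Borwein and P.B.~Borwein
\cite[Chapter~5]{BB}. In their paper ``Wronskians of theta functions and series
for $1/\pi$'', A.~Berkovich, H.H.~Chan and M.J.~Schlosser \cite{BCS} introduced
$$D_N(q)=\frac{1}{\vartheta_3^3(q)\vartheta_3^3(q^N)}
\det\begin{pmatrix}\vartheta_3(q)&\vartheta_3(q^N)\\
q\dfrac{d\vartheta_3(q)}{dq}&q\dfrac{d\vartheta_3(q^N)}{dq}\end{pmatrix}$$
and proved the following result for integers $N>2$ \cite[Theorem~1.1]{BCS}.

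\begin{Theorem}\label{main}
For every real $N>1$,
$$\frac1{\pi\sqrt N}=\sum_{k=0}^\infty\frac{(\frac12)_k^3}{(k!)^3}
\left((1-2\alpha_N)k-\frac2{\sqrt N}D_N\big(e^{-\pi/\sqrt N}\big)\right)
\big(4\alpha_N(1-\alpha_N)\big)^k.$$
\end{Theorem}

Besides the transformation formula for $\vartheta_3$, the proof in \cite{BCS}
quotes three results. These are a general series of H.H.~Chan, S.H.~Chan and
Z.-G.~Liu \cite[Theorem~2.1]{CCL}, the formula for the derivative of
$\vartheta_2^4/\vartheta_3^4$, and the hypergeometric expansion of
$\vartheta_3^4$. The last of these carries most of the weight. It is usually
obtained by combining Jacobi's inversion theorem for elliptic integrals, a
quadratic transformation and Clausen's formula. The approaches of the Borweins
\cite{BB} and of J.~Guillera \cite{G1} also rest on Clausen's formula, together
with Legendre's relation.

Our proof of Theorem~\ref{main} uses no elliptic integrals, hypergeometric
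identities or modular forms. We obtain the differential equations of the theta
functions by comparing $q$ with $q^2$, and then sum a telescoping series.
The same argument gives the alternating companion \cite[Theorem~1.2]{BCS}.

\begin{Theorem}\label{alt}
Define $\widehat D_N$ by writing $\vartheta_4$ for $\vartheta_3$ in $D_N$, and put
$$\widehat a_N=\frac1{2(1-\alpha_N)}-\frac2{\sqrt N}
\sqrt{\frac{\alpha_N}{1-\alpha_N}}\,\widehat D_N\big(e^{-\pi/\sqrt N}\big).$$
For every real $N\ge2$,
$$\frac1{\pi\sqrt N}=\sum_{k=0}^\infty\frac{(\frac12)_k^3}{(k!)^3}
\left(\frac{1+\alpha_N}{1-\alpha_N}k+\widehat a_N\right)
\left(\frac{-4\alpha_N}{(1-\alpha_N)^2}\right)^k.$$
\end{Theorem}

The principal application of $D_N$ in \cite{BCS} is a proof of the following
series of Ramanujan \cite[(44)]{Ram}, which belongs to the quartic base.

\begin{Theorem}\label{ram}
We have
$$\frac1\pi=\frac{2\sqrt2}{9801}\sum_{k=0}^\infty
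\frac{(\frac12)_k(\frac14)_k(\frac34)_k}{(k!)^3}\,\frac{1103+26390k}{99^{4k}}.$$
\end{Theorem}

The difficulty here is the number $1103$, which the Borweins identified
numerically. In \cite{BCS} it is deduced from the singular moduli $\alpha_{58}$
and $\alpha_{2/29}$ and from an equation for $D_{29}$, found by computer, whose
coefficients have up to seventeen digits. Y.~Zhao \cite{Z} gave an independent
proof using modular forms, and Guillera \cite{G2} gave proofs using computer
algebra and modular polynomials of degree $29$. Recently L.~Milla \cite{M}
determined the constant by proving that it is rational and bounding its
denominator.

We use degree $47$ instead of $29$. Two identities are then needed, and they are
proved by comparing three and five coefficients, respectively. They yield both
$99^4$ and $1103$ exactly, with no singular moduli, class field theory or
numerical approximation. The device of evaluating a modular equation at a
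quadratic point off the imaginary axis goes back to H.~Weber's computation of
class invariants \cite{W}. It was applied to alternating series for $1/\pi$ by
Guillera \cite{G1} and by P.~Fern\'andez Refolio \cite{F}. The latter's treatment
of $N=37$ through degree $19$ is the closest precedent for our argument. We know
of no earlier use of degree $47$ for Theorem~\ref{ram}.

In Section~2, we prove Theorems~\ref{main} and~\ref{alt}; this section is
independent of the later ones. In Section~3, we establish the two identities of
degree $47$. In Section~4, we pass to the quartic base and prove
Theorem~\ref{ram}.

\section{The series for $1/\pi$ in the classical base}

Throughout, a prime denotes the operator $q\,d/dq$. Put
$$a=\vartheta_2^4,\quad b=\vartheta_4^4,\quad c=\vartheta_3^4,\qquad
x=\frac{a'}a,\quad y=\frac{b'}b,\quad z=\frac{c'}c.$$
All six functions are holomorphic at $q=0$, where $a=y=z=0$ and $b=c=x=1$.

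The following equations are those of C.G.J.~Jacobi \cite{J} and G.~Halphen
\cite{H}. We prove them by invariance under $q\mapsto q^2$, an idea familiar from
Gauss's arithmetic-geometric mean (see \cite[Chapters~1 and~2]{BB}).

\begin{Theorem}\label{system}
We have $c=a+b$, and
\begin{gather}
x-z=b,\qquad z-y=a,\qquad x-y=c,\label{first}\\
2y'-y^2=-ac,\qquad 2z'-z^2=ab.\label{second}
\end{gather}
\end{Theorem}

\begin{proof}
Write $\tilde f(q)=f(q^2)$. In the double series for $\vartheta_j^2$, use
$m^2+n^2=2\big(\frac{m+n}2\big)^2+2\big(\frac{m-n}2\big)^2$ and separate the terms
according to the parity of $m+n$. This gives
$$\vartheta_3^2=\tilde\vartheta_3^2+\tilde\vartheta_2^2,\qquad
\vartheta_4^2=\tilde\vartheta_3^2-\tilde\vartheta_2^2,\qquad
\vartheta_2^2=2\tilde\vartheta_2\tilde\vartheta_3.$$
Hence $c-b=a$, and
\begin{equation}\label{dup}
b+c=2(\tilde a+\tilde c),\qquad bc=\tilde b^2,\qquad a^2=16\tilde a\tilde c.
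\end{equation}
The logarithmic derivatives of the last two equations are $y+z=4\tilde y$ and
$x=\tilde x+\tilde z$.

Differentiating $c=a+b$ gives $a(x-z)=b(z-y)$. So if $R=(x-z)/b$, then
$z-y=aR$ and $x-y=cR$. Now
$$(b+c)R=2x-y-z=2(\tilde x+\tilde z-2\tilde y)
=2(\tilde a+\tilde c)\tilde R=(b+c)\tilde R.$$
Thus the power series $R$ satisfies $R(q)=R(q^2)$, and so it equals $R(0)=1$.
This proves \eqref{first}.

Next, let $F=2y'-y^2+ac$. Since $4\tilde y=2y+a$ and $a'=a(y+c)$,
$$4\tilde F=(4\tilde y)'-(2\tilde y)^2+4\tilde a\tilde c
=2y'+a(y+c)-\Big(y+\frac a2\Big)^2+\frac{a^2}4=F.$$
A power series with $F(q)=4F(q^2)$ has no lowest term, so $F=0$. Replacing $q$
by $-q$ interchanges $b$ and $c$ and changes the sign of $a=c-b$, which gives the
other half of \eqref{second}.
\end{proof}

We now turn such equations directly into series. The first identity in
\eqref{sum} below is classical in each case where we use it. Our reason for
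dividing by $Z$ and differentiating three times is G.~Bol's observation
\cite{Bol} that the third derivative respects modularity in weight $-2$, but the
proof does not depend on that fact.

\begin{Theorem}\label{tele}
Let $0<s<1$, $\lambda=s(1-s)$ and $A_k=(\frac12)_k(s)_k(1-s)_k/(k!)^3$.
Let $X,Z,W$ be real analytic functions of $q\in[0,r)$ with $|X|<1$, $Z>0$,
$X(0)=0$ and $Z(0)=1$. Put $U=Z'/Z$ and suppose that
\begin{equation}\label{hyp}
X'=WX,\qquad W^2=(1-X)Z^2,\qquad 2U'-U^2=\lambda XZ^2.
\end{equation}
Then, at every point of $[0,r)$ and for every number $\kappa$,
\begin{equation}\label{sum}
Z=\sum_{k=0}^\infty A_kX^k\qquad\text{and}\qquad
U+\kappa Z=\sum_{k=0}^\infty A_k\Big(\frac WZk+\kappa\Big)X^k.
\end{equation}
\end{Theorem}

\begin{proof}
Put $M=XZ^2$. Then
$$M'=(W+2U)M,\qquad U'=\tfrac12(U^2+\lambda M),\qquad W'=UW-\tfrac12M,$$
where the last equation comes from differentiating $W^2=Z^2-M$.
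For $T=X^k/Z$ these rules give $T'=(kW-U)T$ and $T''=ST$, with
\begin{align*}
S&=k^2W^2-kUW+\tfrac12U^2-\tfrac12(k+\lambda)M,\\
S'&=(2k^2W-kU)(UW-\tfrac12M)+\tfrac12(U-kW)(U^2+\lambda M)
-\tfrac12(k+\lambda)(W+2U)M.
\end{align*}
In $S'+(kW-U)S$, all terms containing $U$ cancel, leaving
$$T'''=\Big(k^3W^2-\big(\tfrac32k^2+\tfrac12k+\lambda k+\tfrac12\lambda\big)M\Big)WT.$$
Since $W^2=Z^2-M$ and $(k+1)^3A_{k+1}=(k+\frac12)(k^2+k+\lambda)A_k$, this says that
$$\Big(\frac{A_kX^k}Z\Big)'''=WZ\Big(k^3A_kX^k-(k+1)^3A_{k+1}X^{k+1}\Big).$$
As $0<A_k\le1$ and $|X|<1$, the sum $Z^{-1}\sum A_kX^k$ is analytic on $[0,r)$ and
may be differentiated term by term. The right-hand sides telescope to $0$. But
$(q^n)'''=n^3q^n$, so the sum equals its constant term, which is $1$. This is the
first identity in \eqref{sum}. Its derivative is $UZ=W\sum kA_kX^k$, and the
second identity follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
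For $t>0$, Poisson's formula states that
$$\sum_{n\in\mathbf Z}e^{-\pi n^2/t+2\pi in\xi}
=\sqrt t\sum_{n\in\mathbf Z}e^{-\pi t(n+\xi)^2}.$$
With $p=e^{-\pi/t}$ and $q=e^{-\pi t}$, the cases $\xi=0$ and $\xi=\frac12$ read
\begin{equation}\label{poisson}
c(p)=t^2c(q),\qquad b(p)=t^2a(q).
\end{equation}
Their logarithmic derivatives with respect to $t$ give
\begin{equation}\label{dpoisson}
z(p)=\frac{2t}\pi-t^2z(q),\qquad y(p)=\frac{2t}\pi-t^2x(q).
\end{equation}

Take $Z=c$, $X=4ab/c^2$ and $W=x+y-2z=b-a$. By Theorem~\ref{system}, these
functions satisfy \eqref{hyp} with $s=\frac12$. On $(0,1)$, the functions $a$ and
$c$ are positive, and by \eqref{poisson} so is $b$. The ratio $a/b$ increases,
since $x-y=c>0$, and it equals $1$ at $e^{-\pi}$ by \eqref{poisson}. Hence
$0\le X<1$ on $[0,e^{-\pi})$, and Theorem~\ref{tele} applies there.

Let $t=\sqrt N>1$, so that $q=p^N<e^{-\pi}$. At this point
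$X=4\alpha_N(1-\alpha_N)$ and $W/Z=1-2\alpha_N$, while \eqref{poisson} and
\eqref{dpoisson} give
$$D_N(p)=\frac{Nz(q)-z(p)}{4\sqrt{c(p)c(q)}}
=\frac t{2c(q)}\Big(z(q)-\frac1{\pi t}\Big).$$
Thus $U+\kappa Z=1/(\pi t)$ for $\kappa=-2D_N(p)/t$, and \eqref{sum} is the
required series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alt}]
Put $\rho=4ac/b^2$. It increases on $(0,1)$, since $\rho'/\rho=a+c$. At
$q=e^{-\pi/\sqrt2}$ we have $a=2\tilde b$ by \eqref{poisson}, and so
$\tilde b^2=4\tilde a\tilde c$ by \eqref{dup}. Therefore
\begin{equation}\label{rho}
\rho\big(e^{-\pi\sqrt2}\big)=1\qquad\text{and}\qquad
0\le\rho<1\ \text{ on }\big[0,e^{-\pi\sqrt2}\big).
\end{equation}
By Theorem~\ref{system}, the functions $Z=b$, $X=-\rho$ and $W=a+c$ satisfy
\eqref{hyp} with $s=\frac12$, so \eqref{sum} holds on this interval. For $k\ge1$,
both $A_k$ and $kA_k$ decrease to $0$, so Abel's theorem extends \eqref{sum} to
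the endpoint.

With $t=\sqrt N$ and $p,q$ as before, \eqref{poisson}, \eqref{dpoisson} and
$x=y+c$ give
$$\widehat D_N(p)=\frac{Ny(q)-y(p)}{4\sqrt{b(p)b(q)}}
=\frac t{2\sqrt{a(q)b(q)}}\Big(y(q)+\frac{c(q)}2-\frac1{\pi t}\Big).$$
This says that $U+\widehat a_NZ=1/(\pi t)$, and we take $\kappa=\widehat a_N$ in
\eqref{sum}.
\end{proof}

\section{Two identities of degree $47$}

From now on we use standard properties of Dedekind's function
$\eta(\tau)=q^{1/12}\prod_{n\ge1}(1-q^{2n})$. First,
$\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$. It follows that
$$E(\tau)=12\frac{\eta'(\tau)}{\eta(\tau)}-\frac3{\pi\operatorname{Im}\tau}
=1-24\sum_{n=1}^\infty\frac{nq^{2n}}{1-q^{2n}}-\frac3{\pi\operatorname{Im}\tau}$$
satisfies $E(-1/\tau)=\tau^2E(\tau)$. Having period $1$, it transforms with weight
$2$ under $SL_2(\mathbf Z)$.

Second, we use the criterion of Gordon, Hughes and Newman
\cite[Theorem~1.64]{O}. A product $\prod_{d\mid n}\eta(d\tau)^{r_d}$ with
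$r_d\in\mathbf Z$ transforms under $\Gamma_0(n)$ with weight $\frac12\sum r_d$ and
trivial character, provided that this weight is an even integer, that
$\prod d^{r_d}$ is the square of a rational number, and that $24$ divides both
$\sum dr_d$ and $\sum(n/d)r_d$.

Weber's functions are
\begin{gather*}
\ff_0(\tau)=q^{-1/24}\prod_{n\ge1}(1+q^{2n-1}),\qquad
\ff_1(\tau)=q^{-1/24}\prod_{n\ge1}(1-q^{2n-1})=\frac{\eta(\tau/2)}{\eta(\tau)},\\
\ff_2(\tau)=\sqrt2\,q^{1/12}\prod_{n\ge1}(1+q^{2n})
=\sqrt2\,\frac{\eta(2\tau)}{\eta(\tau)}.
\end{gather*}
Their product is $\sqrt2$. The substitution $\tau\mapsto-1/\tau$ interchanges
$\ff_1$ and $\ff_2$, and therefore fixes $\ff_0$. Define
$$u_j=\ff_j(\tau)\ff_j(47\tau),\qquad h=\frac{u_0+u_1+u_2}2,\qquad
G=\frac{47E(47\tau)-E(\tau)}{\eta^2(\tau)\eta^2(47\tau)}.$$
These functions are holomorphic on the upper half-plane, and $u_0u_1u_2=2$.
The first identity below is a form of Weber's modular equation of degree $47$
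\cite{W}. The second is of the kind listed by Ramanujan for smaller degrees
\cite[Table~III]{Ram}.

\begin{Theorem}\label{deg47}
We have
\begin{gather}
(h-u_1-2)(h-u_1+1)=u_1+\frac2{u_1},\label{weber}\\
G=46h^4+116h^3+166h^2+104h+24.\label{quartic}
\end{gather}
\end{Theorem}

\begin{proof}
Let $\Gamma$ be the group generated by $\Gamma_0(47)$ and the involution
$\tau\mapsto-1/(47\tau)$. The involution interchanges the two cusps of
$\Gamma_0(47)$. So, by the maximum principle, a holomorphic $\Gamma$-invariant
function which is $O(q^2)$ as $q\to0$ vanishes identically.

We first show that $\Gamma$ permutes the $u_j$. The map $\tau\mapsto\tau+1$
interchanges $u_0,u_1$ and fixes $u_2$, while the involution interchanges
$u_1,u_2$ and fixes $u_0$. By conjugation, $\tau\mapsto\tau/(47\tau+1)$
interchanges $u_0$ and $u_2$. Thus the $\Gamma_0(47)$-orbit of $u_2$ contains the
three distinct functions $u_j$. It contains no others, since by the criterion
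above $u_2$ is invariant under $\Gamma_0(94)$, a subgroup of index $3$. Hence $h$
and $B=u_0u_1+u_0u_2+u_1u_2$ are $\Gamma$-invariant.

The function $G$ is also $\Gamma$-invariant. Indeed, its numerator and denominator
both have weight $2$ on $\Gamma_0(47)$, and the involution multiplies both by
$-47\tau^2$.

The products defining the $\ff_j$ give
\begin{gather*}
\tfrac12(u_0+u_1)=q^{-2}+q^2+q^4+2q^6+O(q^8),\qquad
\tfrac12u_2=q^4+q^6+O(q^8),\\
B=u_0u_1+O(q^2)=q^{-4}-q^{-2}+O(q^2).
\end{gather*}
So $h=q^{-2}+q^2+2q^4+3q^6+O(q^8)$ and, up to $O(q^2)$,
$$h^2=q^{-4}+2,\qquad h^3=q^{-6}+3q^{-2}+6,\qquad h^4=q^{-8}+4q^{-4}+8q^{-2}+18.$$
It follows that $B=h^2-h-2$. The $u_j$ are therefore the roots of
$$u^3-2hu^2+(h^2-h-2)u-2=0,$$
and division by $u$ gives \eqref{weber}. Finally,
\begin{align*}
G&=q^{-8}(46+24q^2+72q^4+96q^6+168q^8+\cdots)\\
&\qquad\times(1+2q^2+5q^4+10q^6+20q^8+\cdots)\\
&=46q^{-8}+116q^{-6}+350q^{-4}+820q^{-2}+1880+O(q^2).
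\end{align*}
The right-hand side of \eqref{quartic} begins with the same five terms, which
proves \eqref{quartic}.
\end{proof}

\section{The quartic base and the constant $1103$}

In this section we put
$$Z=a+c,\qquad H=\eta^2(\tau)\eta^2(\tau/2),\qquad V=2E(\tau)+E(\tau/2).$$
Jacobi's product formulas $\vartheta_3=\eta\ff_0^2$, $\vartheta_4=\eta\ff_1^2$ and
$\vartheta_2=\eta\ff_2^2$ (see \cite[Chapter~3]{BB}) give
\begin{equation}\label{prod}
ab^2c=16H^4\qquad\text{and}\qquad
\rho=\frac{4ac}{b^2}=64\frac{\eta^{24}(\tau)}{\eta^{24}(\tau/2)}.
\end{equation}
Since $\rho'/\rho=a+c$, it follows that
\begin{equation}\label{ZE}
Z=2E(\tau)-E(\tau/2).
\end{equation}
Theorem~\ref{tele} yields the general quartic series (compare
\cite[Theorem~6.1]{BCS}) in the following form.

\begin{Theorem}\label{quarticpi}
Let $\tau=it$ with $t>\sqrt2$, and let $X=(4H/Z)^4$. Then
$$\frac1{\pi t}=\sum_{k=0}^\infty\frac{(\frac12)_k(\frac14)_k(\frac34)_k}{(k!)^3}
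\left(\Big(k+\frac14\Big)\sqrt{1-X}-\frac V{12Z}\right)X^k.$$
\end{Theorem}

\begin{proof}
By \eqref{prod} and $Z^2=b^2+4ac$, we have $X=16ab^2c/Z^4=4\rho/(1+\rho)^2$.
So $0\le X<1$ on $[0,e^{-\pi\sqrt2})$ by \eqref{rho}. Put $m=2ac/Z$, $U=Z'/Z$ and
$W=X'/X$. Theorem~\ref{system} gives
$$U=y+m,\qquad W=Z-4m,\qquad m'=m(y+Z-m),\qquad XZ^2=8m(Z-2m).$$
Hence $W^2=(1-X)Z^2$ and
$$2U'-U^2=-ac+2mZ-3m^2=\tfrac32m(Z-2m)=\tfrac3{16}XZ^2.$$
Thus Theorem~\ref{tele} applies with $s=\frac14$. Since $W(0)=1$ and $W$ does not
vanish, $W/Z=\sqrt{1-X}$. The logarithmic derivative of $XZ^4=256H^4$ is
$$W+4U=\frac V3+\frac4{\pi t},$$
and we take $\kappa=W/(4Z)-V/(12Z)$ in \eqref{sum}.
\end{proof}

The two constants required for $t=\sqrt{58}$ come from the real and imaginary
parts of a single value of $G$.

\begin{Theorem}\label{values}
At $\tau=i\sqrt{58}$, we have $Z=396H$ and $\sqrt{29}\,V=5328H$.
\end{Theorem}

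\begin{proof}
Let $\omega=i\sqrt{58}$ and $\sigma=\omega/2-3$, so that $2\sigma\bar\sigma=47$.
We evaluate $u_j$, $h$ and $G$ at
$$\tau_0=-\frac1\sigma=\frac{\omega+6}{47},$$
while $Z$, $H$ and $V$ denote the real values taken at $\omega$. From the
definitions of the $\ff_j$,
\begin{align*}
u_1&=\ff_2(\omega/2-3)\,\ff_1(\omega+6)=-i\,\ff_2(\omega/2)\,\ff_1(\omega)=-i\sqrt2,\\
u_0&=\ff_0(\omega/2-3)\,\ff_0(\omega+6)=e^{-\pi i/8}\,\ff_1(\omega/2)\,\ff_0(\omega).
\end{align*}
Hence $u_1+2/u_1=0$, and by \eqref{weber}, $h-u_1$ is $2$ or $-1$. In the second
case $u_0+u_2=2h-u_1=-2-i\sqrt2$. But $u_0$ has argument $-\pi/8$ and
$u_2=2/(u_0u_1)$ has argument $5\pi/8$. Both lie in the half-plane
$\operatorname{Re}u+\operatorname{Im}u>0$, which excludes this case. Therefore
$$h=2-i\sqrt2.$$
Now $h^2=4h-6$, $h^3=10h-24$ and $h^4=16h-60$, so \eqref{quartic} gives
\begin{equation}\label{Gvalue}
G=2664h-6516=-1188-2664\,i\sqrt2.
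\end{equation}

On the other hand, $E(47\tau_0)=E(\omega)$, $E(\tau_0)=\sigma^2E(\omega/2)$ and
$$\eta^2(\tau_0)\eta^2(47\tau_0)
=-i\sigma\,\eta^2(\omega/2-3)\,\eta^2(\omega+6)=\sigma H.$$
By the definition of $G$ and \eqref{ZE},
$$G=\frac{2\bar\sigma E(\omega)-\sigma E(\omega/2)}H
=-\frac{3Z}H-\frac{i\sqrt{58}}2\cdot\frac VH.$$
Comparison of real and imaginary parts with \eqref{Gvalue} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ram}]
Take $t=\sqrt{58}$ in Theorem~\ref{quarticpi}. By Theorem~\ref{values},
$X=99^{-4}$. Since $99^4-1=9800\cdot9802=29\cdot1820^2$, we have
$$\sqrt{1-X}=\frac{52780}{9801\sqrt{29}},\qquad
\frac V{12Z}=\frac{444}{396\sqrt{29}}=\frac{10989}{9801\sqrt{29}}.$$
Consequently
$$\Big(k+\frac14\Big)\sqrt{1-X}-\frac V{12Z}
=\frac{52780k+13195-10989}{9801\sqrt{29}}
=\frac{2(26390k+1103)}{9801\sqrt{29}},$$
and multiplication by $\sqrt{58}$ gives Ramanujan's series.
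\end{proof}

\begin{Remark}{\rm
The prime $47$ has two properties that are used above. The equation
$2\cdot47=6^2+58$ supplies the point $\tau_0$. The congruence
$47\equiv-1\pmod{48}$ removes all roots of unity from the transformations of the
$u_j$, and the resulting invariant $h$ has only a simple pole. This is why so few
coefficients are needed in Theorem~\ref{deg47}.}
\end{Remark}

\end{document}
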